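# Magnetic Order vs Fermion Localization in Spin Chains with Ergodic Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of the anisotropic XY chain in any bounded ergodic transverse field is shown to be magnetized when the anisotropy $\alpha$ exceeds the inverse localization length $\gamma$ of the associated lattice fermion. For $\alpha<\gamma$ it is not, and boundary magnetization decays over the length $1/(\gamma-\alpha)$ exactly. Neither a gap nor localized excitations are assumed. The magnetization vanishes continuously at $\alpha=\gamma$ for independent random fields and for the Harper field at every irrational frequency, although not for every ergodic field. For the Harper field, an explicit similarity transformation relates the whole excitation spectrum to that of the Ising chain.

---

Zero modes of Dirac fermions with a disordered mass control the low-energy physics of many one-dimensional systems [1]. Building on the strong coupling analysis of the Harper equation [2], Satija [3] identified these modes with the fluctuations that remain when the exponential envelope of a localized fermion is divided out. She argued that they describe the anisotropic XY chain at the onset of long-range order (LRO), that this onset occurs at $\alpha=\gamma$, and that it belongs to the Ising universality class. The same threshold was later found for Majorana end modes [4]. Graf and Shapiro [5] proved a corresponding bulk-edge theorem, assuming localization at the Fermi level.

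These are statements about single fermions. A spin correlation is a determinant whose size grows with distance, and the chain is usually gapless. To our knowledge, rigorous work has treated the constant field [6], decay of correlations in localized chains [7], the Ising model at weak or strong coupling [8], and a trade-off between order and disorder under a near-gap hypothesis [9]. Chelkak, Hongler and Mahfouf [10] expressed the magnetization of layered Ising models as a determinant and asked when it vanishes.

The central result here is a proof that $\alpha=\gamma$ is the threshold for order of the spins themselves, for every bounded ergodic field. We also determine what happens at the threshold for random and Harper fields. The main tool is a convexity property of the magnetization, which replaces the correlation inequalities of the Ising case.

We begin with the zero-energy tight binding equation

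$$\psi_{n+1}+\psi_{n-1}=v_n\psi_n, \tag{1}$$

where $v_n$ is real, bounded, stationary and ergodic. Its Lyapunov exponent is $\gamma\ge0$. For $\alpha>0$, the fluctuation $\eta_n=e^{-\alpha n}\psi_n$ obeys

$$e^{\alpha}\eta_{n+1}+e^{-\alpha}\eta_{n-1}=v_n\eta_n. \tag{2}$$

At $\alpha=\gamma$ this is, up to a staggered sign, one component of the lattice Dirac equation of [3]. The spin chain is

$$H=-\sum_n\left[e^{\alpha}\sigma^x_n\sigma^x_{n+1}+e^{-\alpha}\sigma^y_n\sigma^y_{n+1}+v_n\sigma^z_n\right]. \tag{3}$$

The *pinned* chain on $[l,r]$ has $\sigma^x_l=\sigma^x_r=1$, with the two end fields and the two end $yy$ bonds deleted. Its ground state is $\langle\cdot\rangle_{l,r}$, and $C(i,j)$ is the infinite-volume limit of $\langle\sigma^x_i\sigma^x_j\rangle_{l,r}$.

Let $y_n\in\mathbb R^2$ collect the two solutions of (2) with $(\eta_0,\eta_{-1})=(1,0)$ and $(0,1)$, and put $\Gamma=\sum_{n\ge1}y_ny_n^T$. The Harper field is $v_n=2\lambda\cos2\pi(n\rho+\theta)$, with $\rho$ irrational and $\theta$ uniformly distributed. It has $\gamma=\max(0,\log\lambda)$ [11]. We prove four statements.

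**(I)** There is a stationary sequence $m_n\in[0,1]$ with $\mathbb E|C(0,n)-m_0m_n|\to0$. If $\alpha<\gamma$, then $m_0=0$ almost surely. If $\alpha>\gamma$, then almost surely

$$m_0\ge\det(1+\Gamma)^{-1/2}>0. \tag{4}$$

For every $\alpha>0$, in probability,

$$-\frac1L\log\langle\sigma^x_0\rangle_{-L,L}\longrightarrow\max(\gamma-\alpha,0). \tag{5}$$

**(II)** Let the $v_n$ be independent and nonconstant, or let $v$ be the Harper field with any $\lambda>1$ and any irrational $\rho$. Then $m_0=0$ almost surely at $\alpha=\gamma$, and $\mathbb E\,m_0\to0$ as $\alpha\downarrow\gamma$.

**(III)** For the Harper field, suppose that

$$\log K:=\sum_{j\ge1}\frac{(\lambda e^{\alpha})^{-j}}{j\,|\sin2\pi j\rho|}<\infty. \tag{6}$$

Then, for every interval and phase, each quasiparticle energy of the pinned chain is within a factor $K$ of the corresponding energy of the Ising chain obtained by deleting all $yy$ bonds.

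**(IV)** Ergodicity alone does not imply (II). There is an ergodic field, taking at most four values, with $m_0>0$ almost surely at $\alpha=\gamma>0$.

We first pass to fermions [12]. Let $a_n,b_n$ be $\sigma^x_n,\sigma^y_n$ multiplied by the Jordan–Wigner string. Then $H=-ie^\alpha\sum_n(Ma)_nb_{n-1}$, where

$$(Mu)_n=u_n-h_nu_{n-1}+\kappa u_{n-2},\qquad h_n=e^{-\alpha}v_{n-1},\qquad\kappa=e^{-2\alpha}. \tag{7}$$

The equation $M\eta=0$ is (2). The matrix $M$ is lower triangular with unit diagonal, and the pinned chain corresponds to its restriction to $(l,r]$. The quasiparticle energies are $2e^\alpha$ times its singular values.

For $\xi_n=(u_n,u_{n-1})$ and $j\le n$,

$$\xi_n=\Phi_{n,j}\xi_j+\sum_{j<i\le n}\Phi_{n,i}e_1(Mu)_i,\qquad \Phi_{n,j}=A_n\cdots A_{j+1},\qquad A_n=\begin{pmatrix}h_n&-\kappa\\1&0\end{pmatrix}. \tag{8}$$

Up to a fixed conjugation, $A_n$ is $e^{-\alpha}$ times a transfer matrix of (1). Let $N_L$ be the largest $\|\Phi_{n,j}\|$ with $j\le n$ both in $[0,L]$ or both in $[-L,0]$. Then, in probability,

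$$\log\|\Phi_{L,-L}\|=2(\gamma-\alpha)L+o(L),\qquad\log N_L\le\max(\gamma-\alpha,0)L+o(L). \tag{9}$$

The first relation is the subadditive ergodic theorem. For the second, apply Birkhoff's theorem to

$$\log\|\Phi_{n,j}\|\le\ell^{-1}\sum_{i=j}^{n-1}\log\|\Phi_{i+\ell,i}\|+O(\ell),$$

and then let $\ell\to\infty$. Below, $C_0$ denotes various constants.

On $\ell^2(\mathbb Z)$ the kernels of $M$ and $M^T$ have dimension at most two. The diagonal of either kernel projection is stationary and summable, so both kernels are almost surely trivial. Hence $M=OR$, with $R=(M^TM)^{1/2}$ and $O$ orthogonal. The finite-volume polar factors converge strongly to $O$. Since $\sigma^x_{n-1}\sigma^x_n=ia_nb_{n-1}$, Wick's theorem gives

$$C(i,j)=\det O_{(i,j]}\ge0, \tag{10}$$

where the subscript denotes a principal submatrix. Positivity follows from Perron–Frobenius, because the pinned Hamiltonian has nonpositive off-diagonal entries in the $\sigma^z$ basis.

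We now construct the order parameter. Cut the line at $k$ and let $P$ project on $n>k$. Label operator blocks by $+$ for $n>k$ and $-$ for $n\le k$. For $0\le Y\le1$, define $\det Y$ as the infimum of its finite principal minors. This is the Fredholm determinant if $1-Y$ is trace class, and zero otherwise. Set

$$D=O^TPO-P,\qquad m_k=\det(1-D^2)^{1/4}. \tag{11}$$

As an infimum of continuous functions, $m_k$ is *upper semicontinuous* under strong convergence of $O$.

We have $1-D^2=O_{++}^TO_{++}\oplus O_{--}^TO_{--}$. By orthogonality, $m_k^4=d_kd_k'$, where

$$d_k=\det O_{++}^TO_{++}=\det O_{--}O_{--}^T,\qquad d_k'=\det O_{++}O_{++}^T=\det O_{--}^TO_{--}.$$

If $m_k>0$, then $O_{++}$ is invertible and $d_k=d_k'=m_k^2$. In the pinned chain, (11) equals $\det O_{--}=\langle\sigma_k^x\rangle_{l,r}$.

To obtain the limit of $C(0,n)$, let $I=(0,n]$ and write

$$O_I^TO_I=1-Z_L^TZ_L-Z_R^TZ_R,$$

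where $Z_L$ and $Z_R$ are the blocks of $O$ from $I$ to the left and to the right of $I$. Dropping the last term, and repeating with $O^T$, gives $\limsup C(0,n)^2\le\min(d_0,d_0')$. The same argument applies to $C(-n,0)$. By stationarity, the claim therefore holds on the event $m_0m_n=0$.

If $m_0>0$ with positive probability, then $[P,O]$ is Hilbert–Schmidt almost surely, since this property does not depend on the cut. By stationarity, $Z_L^TZ_L$ and $Z_R^TZ_R$ have tight trace norms. They are supported on opposite halves of $I$, up to trace-norm errors tending to zero in probability. Thus $C(0,n)^2-d_0d_n'\to0$ in probability. With (10), this proves the first assertion of (I). From now on the cut is at $k=0$.

We next bound the magnetization of a finite pinned chain. Define

$$f(s)=\log\det\left[(MM^T)^s\right]_{--}. \tag{12}$$

By the Cauchy–Binet formula, $e^{f(s)}$ is a positive combination of exponentials in $s$, so $f$ is convex. Triangularity gives $f(0)=f(1)=0$. Since $O=(MM^T)^{1/2}M^{-T}$, it also gives $\langle\sigma^x_0\rangle_{l,r}=e^{f(1/2)}$, the analogue of the formula in [10]. Convexity yields

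$$f(\tfrac12)\ge-\tfrac12f(-1),\qquad f(\tfrac12)\ge-\tfrac14\,[f'(1)-f'(0)]. \tag{13}$$

Block inversion shows that $e^{f(-1)}=\det(1+Y^TY)$ with $Y=M_{++}^{-1}M_{+-}$. The matrix $-Y$ sends the data $\xi_0$ to the solution of (2) on $(0,r]$. Therefore

$$\langle\sigma^x_0\rangle_{l,r}\ge\det(1+\Gamma_r)^{-1/2},\qquad\Gamma_r=\sum_{n=1}^ry_ny_n^T.$$

For $\alpha>\gamma$ the series $\Gamma$ converges almost surely, and upper semicontinuity proves (4). In the Ising limit, the right side of (4) is Peschel's surface magnetization [13].

For an upper bound, take unit singular vectors with $Mu=\varepsilon w$ and $M^Tw=\varepsilon u$, where $\varepsilon=\|M^{-1}\|^{-1}$. Expand $\det O_{--}$ by Cauchy–Binet in the singular bases, and separate the terms that contain this pair from those that do not. Cauchy–Schwarz and triangularity give

$$\langle\sigma_0^x\rangle_{l,r}\le\|(1-P)u\|+\|Pw\|\le\frac{\|M_{--}^{-1}\|+\|M_{++}^{-1}\|}{\|M^{-1}\|}.$$

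Take $l=-L$ and $r=L$. By (8), $\|M_{\pm\pm}^{-1}\|\le LN_L$. Testing $M$ on a solution of (2) gives $\|M^{-1}\|\ge\|\Phi_{L,-L}\|/C_0$. Also $|y_n\wedge y_{n'}|\le\kappa^n\|\Phi_{n',n}\|$ for $n<n'$, so $\det(1+\Gamma_L)\le(1+L)^2N_L^2$. Thus

$$\frac1{(1+L)N_L}\le\langle\sigma^x_0\rangle_{-L,L}\le\frac{C_0LN_L}{\|\Phi_{L,-L}\|}. \tag{14}$$

Together with (9), this proves (5).

To exclude order in infinite volume, we use a winding number regularized at frequency $\omega>0$:

$$\nu(\omega)=\operatorname{tr}\left(GM^T[P,M]\right),\qquad G=(M^TM+\omega^2)^{-1}. \tag{15}$$

Moving the cut by one site changes $\nu$ by a diagonal entry of $\pm(GM^TM-MGM^T)$, which vanishes as $\omega\to0$. Hence any event of the form $\nu(0+)=j$ has probability zero or one.

The function $\nu$ has a variational description. Let $\mathcal E_\pm(u)$ be the sum of $(Mu)_n^2+\omega^2u_n^2$ over the $\pm$ side. Let the quadratic form $Q_\pm(\xi)$ be its minimum subject to $\xi_0=\xi$.

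Regard $y\in\mathbb R^2$ as a vector on the sites $0,-1$. Then $u=Gy$ minimizes both energies, with $\xi=(Q_++Q_-)^{-1}y$. The vanishing of the first variation gives $\langle Mu,M_{+-}y\rangle=y^TQ_+\xi$. Since $[P,M]=M_{+-}$, summing over a basis of $\mathbb R^2$ gives

$$\nu=\operatorname{tr}\,Q_+(Q_++Q_-)^{-1}=p_1+p_2, \tag{16}$$

where $p_1,p_2\in[0,1)$ are the eigenvalues of the matrix under the trace.

We claim that, for any field with trivial kernels,

$$m_0\ge\exp\left[-\frac12\int_0^\infty\nu(\omega)\frac{d\omega}{\omega}\right],\qquad\text{and}\qquad m_0>0\ \Longrightarrow\ \nu(0+)=0. \tag{17}$$

In finite volume, triangularity and the resolvent integral for the logarithm give

$$f'(1)-f'(0)=\operatorname{tr}\left[\log M^TM-\log MM^T\right]_{--}=2\int_0^\infty\nu(\omega)\frac{d\omega}\omega.$$

Restriction to $(l,r]$ raises $Q_-$ and lowers $Q_+$, so it lowers $\nu$. The inequality in (17) now follows from (13) and upper semicontinuity.

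For the implication, put $B=1-P-O^TPO$. The identities for a pair of projections [14] are $D^2+B^2=1$ and $DB=-BD$. If $m_0>0$, then $D$ is Hilbert–Schmidt and $B$ is invertible, so $\operatorname{tr}D^3=0$.

The operator $Z=O^T[P,M]=O^TPOR-RP$ has finite rank. So do the anticommutator $\{D,R\}=Z+Z^T$ and the commutator $[B,R]=Z^T-Z$. With $\chi=RG$,

$$\nu=\operatorname{tr}\chi Z=\tfrac12\operatorname{tr}\chi\{D,R\}.$$

Split $D=D^3+\frac12[T,B]$, where $T=DB$. Then $\{T,R\}=D[B,R]+\{D,R\}B$ has finite rank, and

$$\{[T,B],R\}=[\{T,R\},B]+\{T,[B,R]\}.$$

Since $[B,\chi]$ also has finite rank, cyclicity of the trace gives

$$\operatorname{tr}\chi\{[T,B],R\}=\operatorname{tr}T\big(\{R,[B,\chi]\}+\{[B,R],\chi\}\big)=2\operatorname{tr}T[B,R^2G].$$

Therefore

$$\nu=\operatorname{tr}(D^3R^2G)+\tfrac12\operatorname{tr}\left(T[B,R^2G]\right).$$

As $\omega\to0$, $R^2G\to1$ strongly, so the first term tends to $\operatorname{tr}D^3=0$. The commutator has bounded rank and norm and tends strongly to zero. Since $T$ is Hilbert–Schmidt, the second term also vanishes. This proves (17).

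A growing Dirac mode prevents $\nu$ from vanishing. Define

$$\Lambda_L=\frac{\|\Phi_{L,-L}\|}{\mu_-+\mu_+},\qquad\mu_-^2=\sum_{n=-L}^0\|\Phi_{n,-L}\|^2,\qquad\mu_+^2=\sum_{n=0}^L\|\Phi_{L,n}\|^2.$$

Choose a unit vector $y$ attaining $\|\Phi_{L,-L}\|$, and let $\xi=\Phi_{0,-L}y$. The solution with data $y$ at $-L$, extended by zero to the left, is a trial vector giving $Q_-(\xi)\le C_0(1+\omega^2\mu_-^2)$. On the other side, (8) and Cauchy–Schwarz give

$$\|\Phi_{L,-L}\|^2\le(\omega^{-2}+\mu_+^2)\,Q_+(\xi).$$

At $\omega^2=1/(\mu_-\mu_+)$ we obtain $Q_+(\xi)/Q_-(\xi)\ge\Lambda_L^2/C_0$. If $\Lambda_L\ge L$ and $L$ is large, then $\nu\ge\frac12$ at this frequency, and $\omega^2\le\|\Phi_{L,-L}\|^{-1}\le1/L$. By (17) and the zero-one law,

$$\limsup_{L\to\infty}\mathbb P(\Lambda_L\ge L)>0\quad\Longrightarrow\quad m_0=0\text{ almost surely}. \tag{18}$$

For $\alpha<\gamma$, (9) gives $\Lambda_L\ge e^{(\gamma-\alpha)L-o(L)}$ in probability. This completes (I).

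We turn to the threshold $\alpha=\gamma$, starting with independent fields. The transfer matrices of (1) generate a noncompact, strongly irreducible group. For such products of bounded independent matrices, $\gamma>0$, and the centered logarithm of the norm satisfies Donsker's invariance principle with positive variance [15]. The same holds for their transposes.

Hence $\log\|\Phi_{n,-L}\|$ for $n\le0$, and $\log\|\Phi_{L,n}\|$ read backwards to $n=0$, rescale to independent driftless Brownian motions. With probability bounded below, both stay under $3\sqrt L$ and end above $2\sqrt L$.

The sum of their endpoints is at least $\log\|\Phi_{L,-L}\|$. After division by $\sqrt L$, these two ordered variables have the same limiting law, so their difference tends to zero in probability. Thus $\Lambda_L\ge e^{\sqrt L/2}$ with probability bounded below, and (18) applies.

For the Harper field we first prove (III), using conjugation by a quantum dilogarithm [16]. Let $(Su)_n=u_{n-1}$, and let $U$ multiply by $e^{2\pi i((n-1)\rho+\theta)}$. Put

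$$\zeta=e^{2\pi i\rho},\qquad g=\lambda e^{-\alpha},\qquad V=US,\qquad W=U^{-1}S.$$

Then $VW=\zeta^2WV=\zeta S^2$. The XY and Ising matrices are

$$M=(1-gV)-g(1-cV)W,\qquad M_{\rm I}=(1-gV)-gW,\qquad c=\frac{\kappa}{g\zeta}.$$

Here $|c|=(\lambda e^\alpha)^{-1}$. Under (6), the operator

$$X(V)=\exp\left[-\sum_{j\ge1}\frac{c^jV^j}{j(1-\zeta^{-2j})}\right]$$

is well defined, and $\|X\|\,\|X^{-1}\|\le K$. It satisfies $X(V)=(1-cV)X(\zeta^{-2}V)$ and $WX(V)=X(\zeta^{-2}V)W$. Therefore

$$M=XM_{\rm I}X^{-1}. \tag{19}$$

All factors are lower triangular, so (19) survives restriction to any interval. The min-max principle for singular values proves (III).

At the threshold $g=1$, the Ising operator has a threefold symmetry. Write $M_{\rm I}=U_0+U_1+U_2$ with $(U_0,U_1,U_2)=(1,-V,-W)$. Let $\tau(Y)=\int Y_{00}\,d\theta$, and define

$$t_i=\tau(G_{\rm I}M_{\rm I}^*U_i).$$

These numbers are determined by two facts: $U_1U_2=\zeta^2U_2U_1$, and $\tau(U_1^jU_2^k)=0$ unless $j=k=0$. The pair $(U_1^{-1}U_2,\,U_1^{-1})$ satisfies both. Substituting it replaces $M_{\rm I}$ by $U_1^{-1}M_{\rm I}$ and leaves $G_{\rm I}$ unchanged. Hence $t_0=t_1=t_2$. Their sum is $\tau(G_{\rm I}M_{\rm I}^*M_{\rm I})$, which tends to one as $\omega\to0$. By (15),

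$$\mathbb E\,\nu_{\rm I}(\omega)=t_1+t_2\longrightarrow\tfrac23. \tag{20}$$

We show that this fractional value excludes order in the XY chain. Let $\Pi_\omega$ project orthogonally on the graph $\{(Mu,\omega u)\}$, and let $\mathbf P=P\oplus P$. On this graph, $\Pi_\omega\mathbf P\Pi_\omega$ represents $\mathcal E_+$ relative to $\mathcal E_++\mathcal E_-$. It equals $0$ or $1$ on the vectors with $\xi_0=0$ supported on one side, and has eigenvalues $p_1,p_2$ on the minimizers. Consequently,

$$\|[\mathbf P,\Pi_\omega]\|^2=\max_ip_i(1-p_i).$$

Suppose that $m_0>0$ with positive probability. By (17) and the zero-one law, this norm tends to zero almost surely.

Let $\mathbf X=X\oplus X$. By (19), $E_\omega=\mathbf X^{-1}\Pi_\omega\mathbf X$ is an idempotent whose range is the Ising graph. The commutators $[\mathbf P,\mathbf X^{\pm1}]$ are compact, because $X^{\pm1}$ are norm limits of band matrices. Also $\Pi_\omega\to1\oplus0$ strongly. Expanding by the Leibniz rule shows that $[\mathbf P,E_\omega]$ converges in norm to $[\mathbf P,\mathbf X^{-1}(1\oplus0)\mathbf X]=0$. Finally,

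$$(1-\Pi^{\rm I}_\omega)\,\mathbf P\,\Pi^{\rm I}_\omega=(1-\Pi^{\rm I}_\omega)\,[\mathbf P,E_\omega]\,\Pi^{\rm I}_\omega,$$

so $\|[\mathbf P,\Pi^{\rm I}_\omega]\|\to0$ as well.

For the Ising chain $Q_+$ has rank at most one, so $\nu_{\rm I}(1-\nu_{\rm I})\to0$. By continuity in $\omega$ and the zero-one law, $\nu_{\rm I}$ tends almost surely to a constant equal to $0$ or $1$. This contradicts (20). Thus $m_0=0$ at the threshold whenever (6) holds there.

If (6) fails at $\alpha=\log\lambda$, there are $\beta>0$ and infinitely many reduced fractions with $|\rho-p/q|\le e^{-\beta q}$. We then use periodic approximation, in the spirit of Gordon [17]. Fix $\epsilon>0$ with $6\epsilon<\beta$ and $3\epsilon<\log1.4$. The block bound used for (9), together with unique ergodicity, gives $\|\Phi_{n,j}\|\le C_\epsilon e^{\epsilon(n-j)}$ uniformly in $\theta$.

Let $\tilde\Phi$ be the products with $\rho$ replaced by $p/q$. On $[-q^2,q^2]$ the individual factors change by at most $\Delta=C_0q^2e^{-\beta q}$. We use the following estimate, obtained by expanding a perturbed product. If all subproducts of length $n$ have norm at most $Jw^n$, with $w\ge1$, then such a product changes by at most

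$$Jw^n\left[(1+J\Delta)^n-1\right]. \tag{21}$$

In particular, products $\tilde\Phi$ of length at most $q$ have norm at most $2C_\epsilon e^{\epsilon q}$.

The matrix $F=\tilde\Phi_{q,0}$ has determinant $\kappa^q$. Its trace is a real trigonometric polynomial in $\theta$ of degree $q$, invariant under $\theta\to\theta+1/q$, with extreme coefficients of modulus one. It therefore has the Chambers form $c_0+2\cos(2\pi q\theta+c_1)$ [17]. On a set of phases of measure at least $1/5$, we have $|\operatorname{tr}F|\ge3/2$.

For these phases and large $q$, $F$ has spectral radius $t\ge1.4$, and $\|F^j\|\le4\|F\|t^j$. Hence

$$\|\tilde\Phi_{n,j}\|\le C_0e^{3\epsilon q}t^{(n-j)/q},\qquad\|\tilde\Phi_{q^2,-q^2}\|\ge t^{2q}.$$

Apply (21) again, now perturbing $\tilde\Phi$. On $[-q^2,q^2]$ the error is $t^{(n-j)/q}\,O(q^4e^{(6\epsilon-\beta)q})$. It follows that

$$\Lambda_{q^2}\ge\frac{t^qe^{-3\epsilon q}}{C_0\,q}\ge q^2$$

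for large $q$, and (18) applies.

In all these cases, $O$ converges strongly as $\alpha\downarrow\gamma$. Upper semicontinuity then gives $\mathbb E\,m_0\to0$, completing (II).

We finally construct the example (IV). Fix $0<\delta<\alpha$. For signs $s_n=\pm1$, put $t_n=e^{\delta s_n}$ and $h_n=t_n+\kappa/t_{n-1}$. In the coordinates $(u_n,\,u_n-t_nu_{n-1})$, the matrix $A_n$ is triangular, with diagonal entries $t_n$ and $\kappa/t_{n-1}$. Their ratio $\kappa/(t_nt_{n-1})$ is at most $e^{-2(\alpha-\delta)}<1$. Hence, within constant factors,

$$\|\Phi_{n,j}\|\asymp\exp\Big(\delta\sum_{j<i\le n}s_i\Big). \tag{22}$$

Start from the word $w_0=(-)$, with $D_0=1$. Let $w_k$ consist of $10\cdot4^k$ copies of $w_{k-1}$, followed by $H_k=4^kD_{k-1}$ plus signs. Its sum is $-D_k$, where $D_k=9H_k$. Its length $\ell_k$ satisfies $D_k/\ell_k\le0.9^k$ and $\log\ell_k=O(k^2)$.

Since $\sum H_k/\ell_k<\infty$, this rank-one construction defines a stationary ergodic sequence [18]. It has $\mathbb E\,s_0=0$, so $\gamma=\alpha$. Every prefix of $w_k$ has nonpositive sum. By induction, every segment of a string of copies of $w_k$ has sum at most $2H_k$.

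By Borel–Cantelli, for all large $k$ the origin lies in a copy of $w_k$ that is neither first nor last in its parent $w_{k+1}$. Let $(l,r]$ be the whole string of these copies. The sums over $(l,0]$ and $(0,r]$ are each at most $-7H_k$. They add to $-10H_{k+1}$, so one of them is at most $-5H_{k+1}$.

Bound $Q_+$ above by the solution truncated at $r$, and bound $Q_-$ below by (8) and Cauchy–Schwarz. This gives

$$\nu\le C_0\Big(\omega^2\sum_{n=0}^r\|\Phi_{n,0}\|^2+\|\Phi_{r,0}\|^2\Big)\Big(\sum_{n=l}^0\|\Phi_{0,n}\|^2+\omega^{-2}\|\Phi_{0,l}\|^2\Big).$$

Take $e^{-5\delta H_{k+1}}\le\omega\le e^{-5\delta H_k}$. By (22), each sum is at most $C_0\ell_{k+1}e^{4\delta H_k}$. Both end norms are at most $C_0e^{-7\delta H_k}$, and one is at most $C_0\omega$. In either case,

$$\nu\le C_0\,\ell_{k+1}^2\,e^{-2\delta H_k}.$$

This frequency range has logarithmic width at most $5\delta\ell_{k+1}$, and $H_k\ge4^k$. Also $\nu\le2$, and $\nu=O(\omega^{-2})$ at large $\omega$. The integral in (17) therefore converges, which proves (IV).

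The correspondence proposed in [3] thus locates the onset of magnetic order for every bounded ergodic field, and the Dirac fluctuations give the explicit bound (4) on the bulk magnetization. They do not by themselves make the onset continuous. Discontinuous surface transitions are known in aperiodic chains [19], and (IV) is a bulk example.

For the Harper field, (19) extends Ising universality from the zero mode to every quasiparticle energy. In particular, under (6), the dynamical exponents of the two chains agree whenever either exists. We have not proved that their bulk magnetization exponents agree, nor computed those exponents, for which [20] gives numerical estimates in quasiperiodic Ising chains.
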